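# A Dichotomy for Fragments of ATL⁺ with Applications to Memory and Succinctness

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the fragments of the alternating-time temporal logic ATL⁺ that arise by restricting the Boolean combinations of temporal goals. Model checking for every such fragment is either in PTIME or PSPACE-complete. A single combinatorial parameter, which we call breadth, decides which case holds. The same parameter separates polynomial from exponential strategy memory and governs the size of translations into ATL. The classification yields tractable fragments with unboundedly many simultaneous goals. It extends, as a dichotomy between PTIME and PSPACE-hardness, to the fragments of ATL\* generated by any finite set of safety and co-safety operators.

## 1 Introduction

The logics ATL and ATL\* [2] describe what coalitions of agents can enforce in a multi-agent system. In ATL a coalition pursues one simple temporal goal, and model checking takes polynomial time. In ATL\* it may pursue any LTL goal, and model checking is 2EXPTIME-complete. Between them lies ATL⁺, whose goals are Boolean combinations of simple ones and whose model checking problem is PSPACE-complete [6, 11].

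Goranko, Kuusisto and Rönnholm [11] used a game-theoretic semantics to find tractable fragments of ATL⁺. For fixed $k$, their logic $\mathrm{ATL}^k$, in which at most $k$ simple goals are combined at a time, has polynomial-time model checking. This leaves the question of where tractability ends. Counting goals cannot answer it. For example, of the two families of goals

$$\bigvee_{1\le i\le j\le k}(\mathsf F p_i\wedge \mathsf F q_j)\qquad\text{and}\qquad\bigvee_{1\le i\le k}(\mathsf F p_i\wedge \mathsf F q_i),$$

with $k$ unbounded, the first turns out to be tractable and the second PSPACE-complete.

**Main ideas and contributions.** We answer the question for every fragment specified by the Boolean functions it allows and the temporal operators it allows in their argument places. The set of allowed functions is arbitrary and need not even be computable.

1. We prove that model checking is in PTIME if the allowed functions have bounded *breadth*, and PSPACE-complete otherwise (Theorem 3.6). No fragment has intermediate complexity.
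2. We prove, with no complexity assumption, that the same boundary separates polynomial from exponential memory. For fragments built from $\mathsf F$ and $\mathsf U$, it also separates polynomial from exponential translations into ATL (Theorems 6.1 and 6.2).
3. We extend the criterion to ATL\* goals built from any finite set of safety and co-safety operators (Theorem 7.2).

The evaluation games of [11] keep a *truth function* that records which goals have been verified or falsified. Breadth measures how much of this record may have to be retained. When it is bounded, the rest can be recognised and discarded in polynomial time.

The converse is harder. An arbitrary fragment may contain its difficult goals only at very sparse sizes, or in a form that no algorithm can find. We use Ramsey theory to show that unbounded breadth always forces the fragment to contain a family of difficult goals described by one finite automaton.

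Earlier results concern particular classes of goals. Games with Boolean combinations of reachability goals, and already with conjunctions, are PSPACE-complete [3, 9]. Recent work on conjunctions restricts the sizes of the target sets [5], which is a restriction on models. Fragments of branching-time logics have been classified by their sets of operators and connectives [4]. Such restrictions do not distinguish the two families above. Fragments of ATL\* with positional strategies are studied in [17]. We know of no earlier classification of the present kind.

Several ingredients are borrowed. Truth functions and the reduction to Büchi games come from [11]. Residuals are used to measure memory in [7]. Minors of Boolean functions are studied in [18], and the use of Ramsey's theorem to prove hardness for all hereditary classes goes back at least to [16]. Proposition 5.4 adapts the observation of [10] that a function of low sensitivity is determined by its values on a small ball. Theorem 6.2 refines the translation of [14] and gives a general form of Wilke's succinctness bound [19]; see also [1].

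**Structure of the paper.** Section 2 fixes notation. Section 3 defines fragments and breadth and states the dichotomy. Sections 4 and 5 prove its two halves. Section 6 treats memory and succinctness, Section 7 goes beyond ATL⁺, and Section 8 concludes.

## 2 Preliminaries

A **concurrent game model** $\mathcal M$ has a finite set of agents and a set $\mathrm{St}$ of states. Each state is labelled by a **letter**, that is, a set of proposition symbols. At each state every agent chooses an available action, and the choices determine the next state. In model checking, $\mathcal M$ is finite and its transition function is listed explicitly. A model is **turn-based** if at most one agent has a choice at each state.

The state formulae $\varphi$ and the **goals** $\Phi$ of ATL⁺ are given by

$$\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\langle\!\langle A\rangle\!\rangle\Phi,\qquad
\Phi::=\varphi\mid\neg\Phi\mid\Phi\vee\Phi\mid\mathsf X\varphi\mid\mathsf F\varphi\mid\varphi\,\mathsf U\,\varphi .$$

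We treat $\mathsf F$ as primitive. Goals have their usual meaning on infinite paths, with $\mathsf F$ and $\mathsf U$ including the present state. The formula $\langle\!\langle A\rangle\!\rangle\Phi$ holds at $q$ if the coalition $A$ has a perfect-recall strategy all of whose outcomes from $q$ satisfy $\Phi$. We take ATL to include Release, and hence weak until $\mathsf W$.

A goal $\Phi$ is a Boolean combination of its **atoms** (the relative atoms of [11]). These are its maximal subformulae whose main operator is not Boolean. Atoms are of four **kinds**: state formulae, $\mathsf X$-atoms, $\mathsf F$-atoms and $\mathsf U$-atoms.

A strategy **with $m$ cells** is given by a transducer with $m$ states, called cells. Its action and its next cell depend only on its current cell and the current state of the model.

We use the following published results.

* Model checking ATL⁺ is in PSPACE ([6], with a corrected proof in [11, Theorem 6.1]).
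* Büchi games on finite graphs are solvable in polynomial time, and the winner has a positional winning strategy [12].
* *Ramsey's theorem* [13]. For all $n,j,r$, every $r$-colouring of the $j$-subsets of a sufficiently large set is constant on the $j$-subsets of some $n$-subset.
* *The sunflower lemma* [8]. For all $n,d$, every sufficiently long list of sets of size at most $d$ has $n$ members $Q\cup P_1,\dots,Q\cup P_n$ with $Q,P_1,\dots,P_n$ pairwise disjoint. Repeated members and empty $P_i$ are allowed.
* *Folkman's theorem* [13]. For every $n$ there is $L$ such that, for each 2-colouring of $\{1,\dots,L\}$, there are positive integers $m_1,\dots,m_n$ whose non-empty subset sums are all at most $L$ and all of one colour.

## 3 Fragments and their breadth

In this section we make precise which fragments we classify and define the parameter that classifies them.

### 3.1 Skeletons and fragments

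**Definition 3.1.** A **skeleton** is a function $f:2^V\to\{0,1\}$, where $V$ is a finite set of **slots**, each having a kind. The skeleton of a goal $\Phi$ has the atoms of $\Phi$ as slots. It maps $Y$ to the Boolean value of $\Phi$ when exactly the atoms in $Y$ are true.

A skeleton $g$ with slots $W$ is a **minor** of $f$ if there is a map $h:V\to W\cup\{\top,\bot\}$, preserving the kinds of the slots that it sends into $W$, such that

$$g(Y)=f(\{v\in V: h(v)\in Y\cup\{\top\}\})\qquad\text{for all }Y\subseteq W.$$

A minor obtained just by fixing some slots to constants and renaming the others is a **restriction**.

Thus a minor results from filling the slots of $f$ with atoms or constants, where an atom may be used several times. A minor of a minor is again a minor.

**Definition 3.2.** Let $\mathcal C$ be any set of skeletons. The **fragment** $\mathrm{ATL}^+[\mathcal C]$ consists of the formulae in which, for every subformula $\langle\!\langle A\rangle\!\rangle\Phi$, the skeleton of $\Phi$ is a minor of a member of $\mathcal C$.

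The set of all skeletons gives ATL⁺. The skeletons with at most $k$ slots give $\mathrm{ATL}^k$, except that atoms on which a goal does not depend are not counted.

Upper bounds for a fragment refer to algorithms that are correct on its formulae. Lower bounds refer to polynomial-time reductions that output only its formulae.

**Remark 3.3.** Membership depends on the Boolean function of a goal and not on how that function is written. Some such convention is needed to exclude padding. Conjunctions of $k$ $\mathsf F$-atoms padded to length $2^{\sqrt k}$ can be checked in quasi-polynomial time, but not in polynomial time under the exponential time hypothesis.

### 3.2 Breadth

We group the kinds into three **sorts**. State formulae and $\mathsf X$-atoms are **initial**, since the beginning of a path decides them. The other two kinds have **sort F** and **sort U**, respectively.

Fix a skeleton $f$ with slots $V$. A **truth function** is a map $T:V\to\{\top,\bot,\mathsf{open}\}$ that gives $\bot$ to no slot of sort F. It is a **record** if no initial slot is open, and an **event** if all initial slots are open. Put

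$$\mathrm{val}(T)=f(T^{-1}(\top)).$$

The product $T\cdot E$ agrees with $T$ where $T$ is not open, and with $E$ elsewhere. This product is associative and satisfies $E\cdot E'\cdot E=E\cdot E'$.

The **entries** of a record $T$ are its non-initial slots that are not open. For an entry $v$, the record $T-v$ is obtained by making $v$ open again.

**Definition 3.4.** Records $T,T'$ are **equivalent**, written $T\equiv T'$, if $\mathrm{val}(T\cdot E)=\mathrm{val}(T'\cdot E)$ for every event $E$. An entry $v$ of $T$ is **redundant** if $T\equiv T-v$. A record is **irredundant** if it has no redundant entry. The **breadth** $\mathrm{br}(f)$ is the largest number of entries in an irredundant record.

**Example 3.5.** Breadth is at most the number of slots, so it is bounded on $\mathrm{ATL}^k$. It is also bounded, independently of $k$, for the following goals.

* "At most $t$ of $\mathsf Fp_1,\dots,\mathsf Fp_k$ hold" has breadth at most $t+1$.
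* "The largest $i$ such that $\mathsf Fp_i$ holds exists and is even" has breadth at most 1.
* $\bigvee_{i\le j}(\mathsf Fp_i\wedge\mathsf Fq_j)$ has breadth at most 2, since only the least $i$ and the greatest $j$ seen so far matter.
* $\bigvee_i(p_i\wedge\mathsf Fq_i)$ has breadth at most 1.

In contrast, $\bigwedge_i\mathsf Fp_i$, the exclusive or of the $\mathsf Fp_i$, and $\bigvee_i(\mathsf Fp_i\wedge\mathsf Fq_i)$ have breadth at least $k$: give $\top$ to every $\mathsf Fp_i$. The same holds for $\bigvee_i(p_i\,\mathsf U\,q_i)$: give $\bot$ to every atom.

### 3.3 The dichotomy

**Theorem 3.6.** *Let $\mathcal C$ be any set of skeletons.*

*(a) If all members of $\mathcal C$ have breadth at most $b$, then $\mathrm{ATL}^+[\mathcal C]$ can be model checked in time $(|\mathcal M|+|\varphi|)^{O(1)}\cdot|\varphi|^{O(b)}$.*

*(b) If the members of $\mathcal C$ have unbounded breadth, then model checking $\mathrm{ATL}^+[\mathcal C]$ is PSPACE-complete. Hardness holds for formulae with a single strategic operator on turn-based models with two agents.*

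## 4 Model checking fragments of bounded breadth

Here we prove Theorem 3.6(a). The lemmas of the first subsection use only the sorts of the slots.

### 4.1 Recognising redundant entries

**Lemma 4.1.**

*(a) If $T\equiv T'$, then $\mathrm{val}(T)=\mathrm{val}(T')$ and $T\cdot E\equiv T'\cdot E$ for every event $E$.*

*(b) Suppose $S$ arises from $T$, and $R$ from $S$, by reopening entries. If $R\equiv T$, then $S\equiv T$.*

*(c) If $g$ is a minor of $f$, then $\mathrm{br}(g)\le\mathrm{br}(f)$.*

*Proof.* For (a), use the event that is open everywhere, and associativity. For (b), let $E$ be the event formed by the entries of $S$. Then $S=R\cdot E\equiv T\cdot E=T$.

For (c), let $h$ be as in Definition 3.1. For a record $T$ of $g$, define a record $T^*$ of $f$ as follows.

* If $h(v)$ is a slot, then $T^*(v)=T(h(v))$.
* If $h(v)=\top$, then $T^*(v)=\top$.
* If $h(v)=\bot$, then $T^*(v)$ is $\bot$ for initial $v$ and open otherwise.

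Pull events back in the same way, but leave all slots that $h$ sends to constants open. Then $\mathrm{val}(T^*\cdot E^*)=\mathrm{val}(T\cdot E)$.

Reopen redundant entries of $T^*$ one at a time, reaching an irredundant $R\equiv T^*$. If $T$ has more than $\mathrm{br}(f)$ entries, one of them, say $w$, is not the image of any entry of $R$. Then $(T-w)^*$ lies between $R$ and $T^*$. By (b) it is equivalent to $T^*$, and hence $T-w\equiv T$. ∎

Call a non-initial slot $v\in Y$ **critical** for $Y$ if $f(Y\setminus\{v\})\ne f(Y)$. Let $\mathrm{cr}(f)$ be the largest number of slots critical for one set.

A **witness** for an entry $v$ of a record $T$ is a set $P$ of slots open in $T$ such that

$$f(Y\cup\{v\})\neq f(Y\setminus\{v\}),\qquad\text{where }Y=T^{-1}(\top)\cup P.$$

**Lemma 4.2.** *Let $b=\mathrm{br}(f)$.*

*(a) An entry is non-redundant iff it has a witness. Every inclusion-minimal witness has at most $2\,\mathrm{cr}(f)$ elements.*

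*(b) $\mathrm{cr}(f)\le b$.*

*(c) However the initial slots are fixed, the resulting function depends on at most $b(4b+1)$ slots of sort U.*

*Proof.* (a) The records $T\cdot E$ and $(T-v)\cdot E$ agree outside $v$. If their values differ, the slots that are open in $T$ and get $\top$ from $E$ form a witness.

Conversely, given a witness $P$, let $E$ assign $\top$ to $P$, and also to $v$ if $T(v)=\bot$. Leave $E$ open elsewhere. The true slots of the two products are then $Y\cup\{v\}$ and $Y\setminus\{v\}$, in some order.

If $P$ is minimal, removing any element of $P$ makes the two values equal. That element is therefore critical for $Y\cup\{v\}$ or for $Y\setminus\{v\}$.

(b) Let $Z$ be the set of slots critical for $Y$. Take the record that sets the initial slots according to $Y$, gives $\top$ to $Z$, and is open elsewhere. The non-initial slots of $Y\setminus Z$ form a witness for each of its entries.

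(c) Let $S$ be the set of slots of sort U on which the function depends. For $v\in S$, take the record with the given initial values whose only entry is $v$, with value $\bot$. This entry has a witness, and so has one, $P_v$, of size at most $2b$.

Join each $v\in S$ to the elements of $P_v\cap S$. Every non-empty subgraph of this graph has a vertex of degree at most $4b$. So the graph is $(4b+1)$-colourable and has an independent set $S'$ with $|S'|\ge|S|/(4b+1)$. In the record that gives $\bot$ to exactly the non-initial slots in $S'$ and has no other entries, each $P_v$ is still a witness. Hence $|S'|\le b$. ∎

Suppose $\Phi$ has $k$ atoms and breadth at most $b$. By Lemma 4.2, redundancy can be tested by evaluating $\Phi$ on $O((k+1)^{2b})$ assignments.

We can also test whether $R\cdot E\equiv R$. Write $E$ as a product of events $e$, each deciding one slot. By Lemma 4.1(a,b), we have $R\cdot E\equiv R$ iff $R\cdot e\equiv R$ for all these $e$. Each of the latter conditions is trivial or a redundancy test.

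For an irredundant record $R$, define $\delta(R,E)$ as follows. If $R\cdot E\equiv R$, it is $R$. Otherwise it is obtained from $R\cdot E$ by repeatedly reopening the first redundant entry, in a fixed order of the slots. Thus $\delta(R,E)$ is irredundant and equivalent to $R\cdot E$, and it is computable in time $|\Phi|^{O(b+1)}$.

### 4.2 The algorithm

*Proof of Theorem 3.6(a).* Label the states with subformulae, innermost first. Consider $\langle\!\langle A\rangle\!\rangle\Phi$, where $\Phi$ has $k$ atoms and all its state subformulae have been evaluated. By Lemma 4.1(c), $\Phi$ has breadth at most $b$.

Each state $q$ defines an event $E_q$. It gives $\top$ to $\mathsf F\psi$ and to $\chi\,\mathsf U\,\psi$ if $\psi$ holds at $q$. It gives $\bot$ to $\chi\,\mathsf U\,\psi$ if neither $\chi$ nor $\psi$ holds at $q$. All other slots are open. Let $I_{q,q'}$ be the record without entries that gives the initial atoms their values on paths beginning with $q,q'$.

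For a path $q_0q_1\dots$, put

$$T_j=I_{q_0,q_1}\cdot E_{q_0}\cdots E_{q_j}.$$

This sequence stabilises, and an atom holds on the path iff it eventually has value $\top$. So $\mathrm{val}(T_j)$ is eventually equal to the truth value of $\Phi$.

Now consider a game between Eloise and Abelard. Its main positions are states $q$, where plays start, and pairs $(q,R)$ with $R$ an irredundant record. At a position with state $q$, Eloise chooses actions for $A$. Abelard then chooses the remaining actions, producing a state $q'$. The next position is given by

$$q\ \to\ \bigl(q',\,\delta(\delta(I_{q,q'},E_q),E_{q'})\bigr),\qquad (q,R)\ \to\ \bigl(q',\,\delta(R,E_{q'})\bigr).$$

Eloise wins if $\mathrm{val}(R)=1$ infinitely often.

By Lemma 4.1(a), the record at step $j\geq1$ is equivalent to $T_j$. So Eloise wins a play iff its path satisfies $\Phi$. A strategy of $A$ in $\mathcal M$ is also a strategy of Eloise. Conversely, a positional strategy of Eloise gives a strategy of $A$, because the current position is determined by the history of states. Hence $\langle\!\langle A\rangle\!\rangle\Phi$ holds at $q$ iff Eloise wins from $q$.

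At most $|\mathrm{St}|^2(2k+1)^b$ records occur. The Büchi game can therefore be built and solved in the stated time. ∎

**Remark 4.3.** The exponent must depend on $b$ unless FPT = W[2]. Given a family of sets, let an agent choose an element $i$ from each set in turn, visiting a state labelled $p_i$. The goal "at most $t$ of the $\mathsf Fp_i$ hold" has a formula of polynomial size. It is enforceable iff the family has a hitting set of size at most $t$.

## 5 Analysing fragments of unbounded breadth

Throughout this section $\mathcal C$ has unbounded breadth. We first extract a family of skeletons computed by a finite automaton, and then use it to store and retrieve bits. The extraction uses only the sorts and the fact that there are finitely many kinds.

### 5.1 Finding regular arrays

**Definition 5.1.** A **shape** consists of a bit $c$ and non-initial kinds $\kappa_0,\dots,\kappa_\lambda$, where $\lambda\ge0$ and $c=0$ is allowed only if $\kappa_0$ has sort U.

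Consider a skeleton whose slots are divided into $n$ **blocks** $(s_i,t_{i,1},\dots,t_{i,\lambda})$, each with kinds $\kappa_0,\dots,\kappa_\lambda$. We view its inputs as words of length $n$ over $\Sigma=\{0,1\}^{1+\lambda}$. The symbol $(c,0,\dots,0)$ is the **blank**.

The skeleton is an **array** of this shape and of length $n$ if, for each $j$, it distinguishes the following two inputs: all blocks other than $j$ are blank, and block $j$ is $(0,1,\dots,1)$ in one input and $(1,1,\dots,1)$ in the other.

Fixing one block of an array to the blank gives a shorter array.

**Lemma 5.2.** *For some shape, arbitrarily long arrays occur as restrictions of members of $\mathcal C$. If $\mathrm{cr}$ is unbounded on $\mathcal C$, the shape can be chosen with $\lambda=0$ and $c=1$.*

*Proof.* Suppose $\mathrm{cr}$ is unbounded. Take a set $Y$ with $n$ critical slots of the same kind, and fix all other slots according to $Y$. This gives an array with $\lambda=0$ and $c=1$. One kind occurs for arbitrarily large $n$.

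Now suppose $\mathrm{cr}\le d$ on $\mathcal C$. Given $n$, take an irredundant record $T$ with sufficiently many entries. Keep many entries of the same kind and the same value. Put $c=1$ if this value is $\top$, and $c=0$ if it is $\bot$. In the latter case the entries have sort U.

By Lemma 4.2(a), each entry has a witness of size at most $2d$. The sunflower lemma and the pigeonhole principle give $n$ of these entries, $s_1,\dots,s_n$, with witnesses $Q\cup P_1,\dots,Q\cup P_n$. Here $Q,P_1,\dots,P_n$ are pairwise disjoint, and all $P_i$ have the same multiset of kinds.

Let block $i$ consist of $s_i$ and $P_i$. Fix every slot outside the blocks to 1 if it lies in $T^{-1}(\top)\cup Q$, and to 0 otherwise. The witness condition for $s_j$ is exactly the array condition for block $j$. Since $\lambda\le2d$, only finitely many shapes arise, and one occurs for arbitrarily large $n$. ∎

For $K:\Sigma^*\to\{0,1\}$, write $K_n$ for the skeleton given by $K$ on words of length $n$. A symbol is **neutral** for $K$ if inserting it anywhere in a word never changes the value.

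**Lemma 5.3.** *For the shape of Lemma 5.2, there is $K:\Sigma^*\to\{0,1\}$ such that the blank is neutral and every $K_n$ is an array and a restriction of a member of $\mathcal C$.*

*Proof.* Call an array homogeneous if its value depends only on the word left after deleting blanks.

Fix $n$ and take a very long array from Lemma 5.2. For $j\le n$, colour each $j$-set of blocks by the function obtained by placing non-blank symbols on those blocks, in order, and blanks elsewhere. Apply Ramsey's theorem for $j=1,\dots,n$ in turn. This gives $n$ blocks on which the colour depends only on $j$. Fixing the other blocks to the blank gives a homogeneous array of length $n$.

There are finitely many arrays of each length. Fixing the last block of a homogeneous array to the blank leaves a homogeneous array. By König's lemma, the arrays can thus be chosen for all $n$ so that each arises in this way from the next. Together they define $K$. ∎

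This function $K$ may be uncomputable. The next step removes that difficulty.

**Proposition 5.4.** *There are a shape and a function $K:\Sigma^*\to\{0,1\}$, computed by a finite automaton, such that every $K_n$ is an array and a minor of a member of $\mathcal C$.*

*Proof.* Take $K$ from Lemma 5.3.

*Case 1: $\mathrm{cr}\le d$ on $\mathcal C$.* Restrictions do not increase $\mathrm{cr}$, so $\mathrm{cr}(K_n)\le d$ for all $n$.

We first show that the all-zero symbol $\mathbf 0$ is neutral. If $c=0$, it is the blank. Suppose $c=1$ and $K(x\mathbf 0y)\ne K(xy)$. Insert $d+1$ blanks between $x$ and $y$. Since the blank is neutral, the slot $s_i$ of each inserted block is critical. This contradicts the bound $d$.

Next, suppose $K(xy)=K(x'y)$ for all words $y$ containing at most $2d$ bits equal to 1. We show that the equality holds for all $y$, by induction on the number of such bits. If $y$ has more than $2d$ of them, one is critical for neither $xy$ nor $x'y$. Changing it to 0 preserves both values, and the induction hypothesis applies.

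Up to deleting $\mathbf 0$, only finitely many words contain at most $2d$ ones. So there are only finitely many functions $y\mapsto K(xy)$. By the Myhill–Nerode theorem, a finite automaton computes $K$.

*Case 2: $\mathrm{cr}$ is unbounded on $\mathcal C$.* Now $\Sigma=\{0,1\}$ and the blank is 1. Hence $K(x)=\sigma(\text{number of zeros in }x)$ for some sequence $\sigma:\mathbb N\to\{0,1\}$. If $\sigma$ is periodic from position 0, a finite automaton computes $K$. Assume it is not.

We claim that for every $L\geq 1$ there are $p,q$ with

$$\sigma(p)\ne\sigma(q),\qquad\sigma(p+t)=\sigma(q+t)\quad\text{for }1\le t\le L.\tag{1}$$

Otherwise, for some $L$, the window $\sigma(p+1),\dots,\sigma(p+L)$ always determines $\sigma(p)$. Among any $2^L+1$ consecutive positions, two have the same window, say $p$ and $p+r$ with $1\le r\le2^L$. Working backwards gives $\sigma(i)=\sigma(i+r)$ for all $i\le p$. One value of $r$ occurs for arbitrarily large $p$, so $\sigma$ is periodic. This contradiction proves the claim.

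Given $n$, take $L$ from Folkman's theorem and $p,q$ from (1). Colour $t\le L$ by the common value $\sigma(p+t)=\sigma(q+t)$. We obtain $m_1,\dots,m_n$ whose non-empty subset sums all have one colour $\varepsilon$. One of $\sigma(p),\sigma(q)$ differs from $\varepsilon$; say $\sigma(p)$ does.

In $K_{p+m_1+\dots+m_n}$, fix $p$ slots to 0. Divide the rest into groups of sizes $m_1,\dots,m_n$, and identify the slots within each group. The resulting minor has value $\sigma(p)$ if all its $n$ slots are true, and $\varepsilon$ otherwise. It is therefore the $n$-ary conjunction or its negation.

One of these alternatives occurs for infinitely many $n$. By fixing slots to 1, it then occurs for all $n$. Both families are arrays computed by finite automata, so we may replace $K$ by the one that occurs. ∎

### 5.2 Registers and the lower bound

**Definition 5.5.** Let $\Phi$ be a goal without strategic subformulae. An **$n$-register** for $\Phi$ consists of the following words of letters:

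* non-empty finite words $u$ and $w_i^0,w_i^1$ for $1\le i\le n$;
* a finite word $z$ of length at least 2;
* ultimately periodic infinite words $r_1,\dots,r_n$.

For all $\beta\in\{0,1\}^n$ and all $j$, we require

$$u\,w_1^{\beta_1}\cdots w_n^{\beta_n}\,z\,r_j\models\Phi\quad\Longleftrightarrow\quad\beta_j=1.$$

So the words $w_i^{\beta_i}$ write $n$ bits, and $r_j$ reads one of them.

**Lemma 5.6.** *In time polynomial in $n$, one can construct a goal $\Phi_n$ of $\mathrm{ATL}^+[\mathcal C]$ with $O(n)$ atoms, together with an $n$-register for it.*

*Proof.* Take $K$ from Proposition 5.4. Its automaton is a fixed finite object, which we build into the algorithm.

Fill each slot $v$ of $K_n$ with $\mathsf Fp_v$ or $p'_v\,\mathsf U\,p_v$, according to its kind. For an interval of blocks and two automaton states, write a formula saying that these blocks lead from the first state to the second. For a single block, list the suitable symbols. For a longer interval, split it in half and take a disjunction over the intermediate state. The recursion has constant branching and logarithmic depth. It gives a formula $\Phi_n$ of polynomial size for $K_n$.

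Let $o$ be the letter containing all $p'_v$ and no $p_v$. A letter *sets* $v$ if we add $p_v$ to $o$, and *kills* $v$ if we remove $p'_v$. Put $u=o$ and $z=oo$.

* If $c=1$, let $w_i^0=o$ and let $w_i^1$ set $s_i$. The first letter of $r_j$ sets $t_{j,1},\dots,t_{j,\lambda}$ and all $s_i$ with $i\ne j$.
* If $c=0$, let $w_i^1=o$ and let $w_i^0$ kill $s_i$. The first letter of $r_j$ sets $s_j,t_{j,1},\dots,t_{j,\lambda}$.

In both cases $r_j$ continues with $o^\omega$. The resulting truth values make block $j$ equal to $(\beta_j,1,\dots,1)$ and every other block blank. By the array condition, the value of $\Phi_n$ is $\beta_j$ or $1-\beta_j$. For each $j$ where it is the latter, interchange $w_j^0$ and $w_j^1$. ∎

Fix an $n$-register. Given a non-empty list of non-empty subsets of $\{1,\dots,n\}$, called clauses, define the **test model** as follows.

1. It starts in a state $z_0$, labelled by the first letter of $z$, where agent $a_2$ chooses a clause.
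2. A separate chain of states for each clause spells the rest of $z$.
3. At the end of that chain, agent $a_1$ chooses an element $j$ of the clause.
4. A chain ending in a cycle spells $r_j$.

If the test model is entered after $u\,w_1^{\beta_1}\cdots w_n^{\beta_n}$, then $a_1$ can enforce the goal iff every clause contains some $j$ with $\beta_j=1$.

*Proof of Theorem 3.6(b).* Membership in PSPACE holds for all of ATL⁺. For hardness, take a quantified Boolean formula $Q_1x_1\dots Q_mx_m\,\psi$ with $\psi$ in conjunctive normal form. Apply Lemma 5.6 with $n=2m$. Index $2i-1$ stands for the literal $x_i$, and index $2i$ for $\neg x_i$.

The model begins with a chain spelling $u$. For $i=1,\dots,m$, an agent then chooses between two chains, spelling

$$w_{2i-1}^1w_{2i}^0\qquad\text{and}\qquad w_{2i-1}^0w_{2i}^1 .$$

The chooser is $a_1$ if $Q_i=\exists$, and $a_2$ otherwise. After the last choice, the play enters the test model for the clauses of $\psi$.

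This model is turn-based and constructible in polynomial time. Agent $a_1$ wins the test exactly when the chosen assignment satisfies $\psi$. Hence $\langle\!\langle a_1\rangle\!\rangle\Phi_{2m}$ holds at the first state iff the quantified formula is true. ∎

The theorem also shows in what sense the hierarchy of [11] is optimal.

**Corollary 5.7.** *Suppose all slots in $\mathcal C$ are $\mathsf U$-slots. If the number of slots on which members of $\mathcal C$ depend is bounded, model checking $\mathrm{ATL}^+[\mathcal C]$ is in PTIME. Otherwise it is PSPACE-complete.*

*Proof.* An entry on which a skeleton does not depend is redundant. Together with Lemma 4.2(c), this shows that breadth is bounded iff the number in question is bounded. Apply Theorem 3.6. ∎

Thus, unless PTIME = PSPACE, a tractable fragment that allows arbitrary until-goals in all argument places is contained in some $\mathrm{ATL}^k$, up to irrelevant atoms. The further tractable fragments of Example 3.5 exploit the special behaviour of $\mathsf F$-atoms and initial atoms.

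## 6 Memory and succinctness

We now show that breadth also determines two other costs. The results of this section are unconditional.

### 6.1 The number of memory cells

**Theorem 6.1.**

*(a) Suppose $\mathcal C$ has breadth at most $b$. Every enforceable goal of $\mathrm{ATL}^+[\mathcal C]$ with $k$ atoms can be enforced in a finite model with $1+|\mathrm{St}|+|\mathrm{St}|^2(2k+1)^b$ cells. If $\mathcal C$ has no initial slots, $(2k+1)^b$ cells suffice.*

*(b) Suppose $\mathcal C$ has unbounded breadth. For every $m$, the fragment has a goal with $O(m)$ atoms that an agent can enforce in some model, but only with at least $2^m$ cells. Both the goal and the model have size polynomial in $m$.*

*Proof.* (a) Use a positional winning strategy in the game of Section 4.2. The transducer needs a starting cell, one cell for each possible first state, and one for each record. If $\mathcal C$ has no initial slots, any initial atoms of the goal are irrelevant and can be fixed to $\bot$. The transducer can then start from the record without entries and store only records.

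(b) Use the model from the hardness proof for

$$\forall x_1\dots\forall x_m\bigwedge_i(x_i\vee\neg x_i).$$

Agent $a_1$ can enforce $\Phi_{2m}$. Suppose two assignments that differ at $x_i$ lead to the same cell on arrival at $z_0$. If $a_2$ now chooses clause $i$, the transducer selects the same literal in both plays, and loses one of them. So the $2^m$ assignments lead to distinct cells. ∎

### 6.2 Translations into ATL

We measure a translation by its number of distinct subformulae.

**Theorem 6.2.**

*(a) Suppose $\mathcal C$ has breadth at most $b$ and no initial slots. Every $\varphi\in\mathrm{ATL}^+[\mathcal C]$ is equivalent to an ATL formula with $|\varphi|^{O(b+1)}$ distinct subformulae.*

*(b) Suppose $\mathcal C$ has unbounded breadth and $n\geq2$. Every ATL formula equivalent to $\langle\!\langle a_1\rangle\!\rangle\Phi_n$ has at least $\binom n{\lfloor n/2\rfloor}$ distinct subformulae.*

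*Proof.* (a) Translate from the inside out. Consider $\langle\!\langle A\rangle\!\rangle\Phi$, with irrelevant initial atoms fixed to $\bot$. For irredundant records, write $R\to R'$ if $R'\ne R$ and $R'=\delta(R,E)$ for some event $E$.

This relation is acyclic. Indeed, a cycle would give events $E,E'$ with $R\cdot E\not\equiv R$ and $R\cdot E\cdot E'\equiv R$. But then

$$R\cdot E\equiv R\cdot E\cdot E'\cdot E=R\cdot E\cdot E'\equiv R.$$

The map $\delta$ is computed by Boolean circuits of size $|\Phi|^{O(b+1)}$. Hence there is a formula $\mathit{go}_{R,R'}$ that holds at $q$ iff $\delta(R,E_q)=R'$, and that adds only this many subformulae to the translated arguments of the atoms. By recursion on $\to$, define

$$\mathit{exit}_R=\bigvee_{R\to R'}(\mathit{go}_{R,R'}\wedge\chi_{R'}),\qquad
\chi_R=\begin{cases}\langle\!\langle A\rangle\!\rangle(\mathit{go}_{R,R}\ \mathsf U\ \mathit{exit}_R)&\text{if }\mathrm{val}(R)=0,\\ \langle\!\langle A\rangle\!\rangle(\mathit{go}_{R,R}\ \mathsf W\ \mathit{exit}_R)&\text{if }\mathrm{val}(R)=1.\end{cases}$$

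We claim that $\chi_R$ holds at $q_0$ iff $A$ can force $\mathrm{val}(R\cdot E_{q_0}\cdots E_{q_j})$ to be eventually 1. A play that keeps the record $R$ forever is won iff $\mathrm{val}(R)=1$. Otherwise the record first changes, at some state $q$, to some $R'$. Since $\delta(R',E_q)=R'$, the induction hypothesis says that $A$ can win from there iff $\chi_{R'}$ holds at $q$. Combining the strategies before and after this first change proves the claim.

The translation is $\chi_R$ for the record $R$ without entries. There are at most $(2k+1)^b$ records, where $k$ is the number of atoms, so the size bound follows.

(b) Let $\psi$ be an equivalent ATL formula. If a state has exactly one successor, the subformulae of $\psi$ true there are determined by its letter and by the subformulae true at the successor. This follows from the usual unfolding of Until and Release. So if we put a fixed chain in front of a test model, the truth of $\psi$ at its start is determined by the subformulae true at $z_0$.

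For each family $\mathcal B$ of $\lfloor n/2\rfloor$-subsets of $\{1,\dots,n\}$, take the test model whose clauses are $\{1,\dots,n\}$ and the complements of the members of $\mathcal B$. Put in front of it the chain that writes the characteristic vector of an $\lfloor n/2\rfloor$-set $B$. Then $a_1$ can enforce $\Phi_n$ iff $B\notin\mathcal B$.

Different families therefore make different sets of subformulae true at $z_0$. There are $2^{\binom n{\lfloor n/2\rfloor}}$ families, which gives the bound. ∎

**Example 6.3.** The exclusion of initial slots in (a) is necessary. For the goal $\bigvee_{i\le n}(p_i\wedge\mathsf Fq_i)$, write a set $B$ with the single letter $\{p_i:i\in B\}$. Take $z=\emptyset\,\emptyset$ and $r_j=\{q_j\}^\omega$. The proof of (b) then applies unchanged. These goals have breadth 1, so they generate a tractable fragment that is exponentially more succinct than ATL.

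## 7 Beyond ATL⁺

In this section we replace the four kinds of atoms by an arbitrary finite set of co-safety operators. Safety operators are covered as well, since skeletons can negate their arguments.

### 7.1 Temporal patterns

A **pattern** is an LTL formula $\pi(p_1,\dots,p_r)$ such that every word satisfying $\pi$ has a prefix all of whose extensions satisfy $\pi$; see [15].

The **residual** of a finite word $x$ is the set of infinite words $y$ with $xy\models\pi$. A pattern has finitely many residuals, all $\omega$-regular. We write $\rho w$ for the residual reached from $\rho$ by reading $w$. The residual consisting of all words is **final**. Thus a word satisfies $\pi$ iff one of its prefixes has the final residual.

**Definition 7.1.** A pattern is **initial** if its truth depends only on a prefix of bounded length.

A **latch** for a pattern consists of words $x,e,w^0,w^1,e'$, with $e,e'$ non-empty and $|w^0|=|w^1|$, such that:

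* the residual $\rho$ of $x$ satisfies $\rho e=\rho$;
* the residuals $\rho w^0$ and $\rho w^1$ are distinct and non-final;
* both are unchanged by reading $e'$.

A non-initial pattern has **sort U** if it has a latch, and **sort F** otherwise.

This agrees with the sorts used for ATL⁺. For further examples, $\mathsf F(p\wedge\mathsf Xq)$ has sort F, whereas $\mathsf F(p\wedge\mathsf Fq)$ has sort U.

Fix a finite set $\mathcal L$ of patterns and use its members as kinds. An atom of kind $\pi$ is a formula $\pi(\varphi_1,\dots,\varphi_r)$, presented as such, whose arguments are state formulae. Definition 3.2 now gives a fragment $\mathrm{ATL}^*[\mathcal C]$ for each set $\mathcal C$ of skeletons. Breadth is defined from the sorts as before, and Sections 4.1 and 5.1 apply without change.

### 7.2 The dichotomy for patterns

**Theorem 7.2.** *Let $\mathcal L$ be a finite set of patterns, and let $\mathcal C$ be any set of skeletons over $\mathcal L$. If $\mathcal C$ has bounded breadth, model checking $\mathrm{ATL}^*[\mathcal C]$ is in PTIME and polynomially many cells suffice. Otherwise it is PSPACE-hard, and the lower bounds of Theorems 6.1(b) and 6.2(b) hold.*

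*Proof.* Let $m$ bound the number of residuals of each pattern in $\mathcal L$. Choose $\ell\ge m^2$ so that every initial pattern in $\mathcal L$ is decided by its first $\ell$ letters.

*Upper bound.* Patterns of sort F have the following property.

> $(\ast)$ Let two words have the same length, at least $2\ell$, and the same first $\ell$ and last $\ell$ letters. If both have non-final residuals, these residuals are equal.

Suppose otherwise. A residual repeats along the common prefix, which gives $x$ and $e$. A pair of residuals, one for each word, repeats along the common suffix, which gives $e'$. The members of this pair are distinct and non-final, since the residuals of the whole words are. Taking for $w^0,w^1$ the parts of the two words between $x$ and $e'$ gives a latch. This contradiction proves $(\ast)$.

Evaluate subformulae from the inside out, and consider a goal of breadth at most $b$. For each atom, a history gives a word recording the truth values of its arguments.

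Let the history have length $t\ge2\ell$. Say that an atom of sort F **fires** at the next state if some word has the following properties:

* it has length $t$ and the same first $\ell$ and last $\ell$ letters as the atom's word;
* its residual is non-final, but becomes final on reading the next letter.

By $(\ast)$, an atom whose residual is not yet final fires exactly when that residual becomes final. So the atom holds on a path iff its residual is final after $2\ell$ letters or it fires at some later step.

Firing is determined by the first $\ell$ states, the last $\ell$ states, the next state, and the set of maps on residuals induced by words of length $t-2\ell$. These sets, one for each pattern, range over a fixed finite collection and evolve deterministically with $t$. We call them the clock.

Modify the game of Section 4.2 as follows. During the first $2\ell$ steps, store the whole history. This decides all initial atoms. Afterwards store:

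1. the first $2\ell$ states, the last $\ell$ states, and the clock;
2. an irredundant record with entries of sort F only, initialised from the first $2\ell$ letters and updated by $\delta$ when atoms fire;
3. the exact residuals of those atoms of sort U on which the skeleton depends, given the initial values.

By Lemma 4.2, there are at most $b(4b+1)$ atoms in item 3. They can be found in polynomial time by searching for witnesses of size at most $2b$. The game therefore has polynomial size.

Call a position accepting if $\mathrm{val}(R\cdot E)=1$, where $R$ is its record and $E$ gives $\top$ to the atoms in item 3 whose residual is final. The record $R$ is equivalent to the full record of the atoms of sort F satisfied so far. Hence, along every play, this value eventually equals the truth value of the goal. Solving the Büchi game gives the time bound, and a positional strategy gives the memory bound.

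*Lower bound.* It suffices to prove Lemma 5.6 for patterns, since the three lower bounds use nothing else. Take the arrays of Proposition 5.4. Fill their slots with atoms on disjoint sets of proposition symbols, and build $\Phi_n$ as before. We can then prescribe a separate word, called a track, for each atom.

Every non-initial pattern has a **switch**: words $x,e,g$, with $e$ non-empty, such that the residual $\rho$ of $x$ is non-final, $\rho e=\rho$, and $\rho g$ is final. To see this, take a word of length $m$ whose residual is neither final nor empty. Some residual $\rho$ repeats along it. It is non-final and non-empty, so some word $g$ makes it final.

Fix a switch for each kind in the shape. If $c=0$, also fix a latch for $\kappa_0$. We may assume that all the words $x$ have the same positive length, and that all the words $e,g,w^0,w^1,e'$ have the same length $L\ge2$. This is arranged in two steps.

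* Extend each $x$ along its loop $e$ and rotate that loop. Put the remainder of the loop in front of $g$, or of $w^0$ and $w^1$.
* Choose $L$ to be a large common multiple of the loop lengths and repeat the loops. Extend each $g$ arbitrarily. Extend $w^0,w^1$ along $e'$ and rotate $e'$.

These changes preserve the defining properties, because a partly traversed loop can always be completed. For the latch, choose an ultimately periodic word $y$ that belongs to exactly one of the two residuals. We may name them so that $y\in\rho w^1$.

The word $u$ carries $x$ on each track. It is followed by $n$ writing segments and the segment $z$, each of length $L$, and then by $r_j$. The tracks are as follows.

* The track of $t_{i,h}$ carries $e$ in all these segments. In $r_j$ it continues with $ge^\omega$ if $i=j$, and with $e^\omega$ otherwise.
* If $c=1$, the track of $s_i$ carries $g$ in writing segment $i$ when $\beta_i=1$, and $e$ in all other cases. In $r_j$ it continues with $e^\omega$ if $i=j$, and with $ge^\omega$ otherwise.
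* If $c=0$, the track of $s_i$ uses the latch. It carries $e$ before writing segment $i$, then $w^{\beta_i}$, and then $e'$. In $r_j$ it continues with $y$ if $i=j$, and with $(e')^\omega$ otherwise.

A track that loops forever at a non-final residual makes its atom false. Hence block $j$ has truth values $(\beta_j,1,\dots,1)$ and every other block is blank. After interchanging the two writing words where necessary, we have an $n$-register. Only finitely many fixed words are used on the tracks, so the construction takes polynomial time. ∎

## 8 Conclusion

Unless PTIME = PSPACE, a restriction on the Boolean structure of ATL⁺ goals gives tractable model checking exactly when it bounds their breadth. It does so exactly when polynomial memory suffices. The hierarchy by breadth therefore contains every tractable fragment of this form, and each of its levels is tractable.

Our classification does not cover restrictions on the models, or restrictions that relate the arguments of different atoms. The lower bounds use two agents, so the one-agent case CTL⁺ needs a separate analysis. The main remaining step towards full ATL\* is to admit recurrence atoms $\mathsf{GF}\varphi$. Their skeletons are Muller conditions, so a classification there would have to account for parity, Rabin and Streett games together.
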